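\documentclass[a4paper]{amsart}
\calclayout
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=false]{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\divis}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Zn}{\ZZ/n\ZZ}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\Mi}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cupp}{\smallsmile}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
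\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[The cohomology ring of an arithmetic curve]
{The \'etale cohomology ring of an arithmetic curve via framed torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Ahlqvist and Carlson on the ring
$H^*(U,\mathbb{Z}/n\mathbb{Z})$, where $U$ is a non-empty open subscheme of the
spectrum of the ring of integers of a number field. The field, the open set and
the integer $n$ are arbitrary. To a class of degree one we attach an explicit
extension $T$ of $\mu_n$ by $\mathbb{G}_m$. The id\`eles in the cup product formula
define a $T$-torsor, and the formula says that two consecutive maps in a long
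exact sequence compose to zero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a number field, and let $U$ be the complement in $X=\Spec\OO_K$ of a
finite set $S_f$ of primes. In this paper we give a new proof of the description
of $H^*(U,\Zn)$ and its cup product due to Ahlqvist--Carlson \cite{AC-punctured}.
A cup product formula of this shape was first found by McCallum--Sharifi
\cite[Theorem 2.4]{MS}, under the hypotheses that $n$ is invertible on $U$ and
that $K$ contains the $n$th roots of unity. Their proof uses a cocycle with values
in $PSL_n$, and Bleher--Chinburg \cite[Theorem 1.1]{BC} adapted it to curves over
finite fields of characteristic prime to $n$. For $U=X$ and $K$ totally imaginary
the ring was computed, by means of explicit resolutions, in \cite{CS} for $n=2$
and in \cite{AC-ring} for all $n$. The general case in \cite{AC-punctured} is
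obtained by extending that method.

We now state the results. Let $S$ be the union of $S_f$ and the $r$ real places of
$K$. If $L/K$ is a finite extension unramified over $U$, and $Y$ is the
normalization of $U$ in $L$, put
\[
  J_K=\Div U\times\prod_{v\in S}K_v^\times\,,\qquad
  J_L=\Div Y\times\prod_{v\in S}(L\otimes_KK_v)^\times\,.
\]
Thus $J_K$ is the group of non-complex id\`eles modulo
$\prod_{v\in U}\OO_v^\times$, and $C_S(K)=J_K/K^\times$ is the $S$-id\`ele class
group. Let $K_+^\times$ be the group of totally positive elements, let $\Cl^+(K)$
be the narrow class group, and put
\[
  Z^1=\{(b,\bb)\in K_+^\times\times\Div X:\divis(b)\bb^n=1\}\,,\qquad
  B^1=\{(c^{-n},\divis(c)):c\in K_+^\times\}\,.
\]

\begin{customthm}{\ref{thm:groups}}
We have $H^0(U,\Zn)=\Zn$. For $i\geq1$, the group $H^i(U,\Zn)$ is the Pontryagin
dual of the group in the following table.
\[
\begin{array}{c|cccc}
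 & i=1 & i=2 & i=3 & i\geq4\\ \hline
U\neq X & C_S(K)/n & C_S(K)[n] & (\RR^\times/n)^r & (\RR^\times/n)^r\\
U=X & \Cl^+(K)/n & Z^1/B^1 & \mu_n(K_+)\oplus(\RR^\times/n)^r & (\RR^\times/n)^r
\end{array}
\]
\end{customthm}

A class $y\in H^1(U,\Zn)$ is a character $\Gal(\Kb/K)\to\Zn$ unramified over $U$.
It cuts out a cyclic extension $L/K$ of some degree $d\mid n$, and there is a
unique generator $\sigma$ of $\Gal(L/K)$ with $y(\sigma)=n/d$. We say that
$(L,\sigma)$ \emph{represents} $y$. The exponent $n^2/2d$ below only matters
modulo $n$. For odd $n$ it is read by inverting $2$ modulo $n$, and is then $0$.

\begin{customthm}{\ref{thm:cup}}
Let $U\neq X$, let $y,z\in H^1(U,\Zn)$, and let $(L,\sigma)$, of degree $d$,
represent $y$. If the class of $\alpha\in J_K$ lies in $C_S(K)[n]$, then there are
$t\in L^\times$ and $\beta\in J_L$ with $\alpha^{n/d}=t\beta/\sigma(\beta)$. Every
such pair satisfies $N_{L|K}(t)=\alpha^n$ and
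\[
  \langle y\cupp z,\alpha\rangle
  =\langle z,\alpha^{n^2/2d}N_{L|K}(\beta)^{n/d}\rangle\,.
\]
\end{customthm}

\begin{customthm}{\ref{thm:cup2}}
Let $y,z\in H^1(X,\Zn)$, and let $(L,\sigma)$, of degree $d$, represent $y$. If
$(b,\bb)\in Z^1$, then there are $t\in L_+^\times$ and a fractional ideal $I$ of
$L$ with $\bb^{n/d}=\divis(t)I/\sigma(I)$ and $N_{L|K}(t)=b^{-1}$. Every such pair
satisfies
\[
  \langle y\cupp z,(b,\bb)\rangle
  =\langle z,\bb^{n^2/2d}N_{L|K}(I)^{n/d}\rangle\,.
\]
\end{customthm}

The idea of the proof is to read the relation between $\alpha$ and $\beta$ as the
equation of a group scheme. With $\pi\colon Y\to U$ the cover given by $L$, let
\[
  T=\{(a,u)\in\GG_m\times\pi_*\GG_m : a^{n/d}=u/\sigma(u)\}\,.
\]
On $T$ we have $a^n=1$, and the expression $a^{n^2/2d}N_{L|K}(u)^{n/d}$ is simply
$u^n$. There is an exact sequence
\[
  1\to\mu_n\to T\xrightarrow{(a,u)\mapsto(a,u^n)}\mu_n\times\GG_m\to1\,,
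\]
whose connecting map is cup product with $y$ on the first factor and the Kummer
map on the second. The triple $(\alpha,\beta,t)$ defines a class in $H^1_c(U,T)$.
The connecting map kills the image of this class, and both formulas follow.

This argument replaces the resolutions, the zig-zag of complexes, the spectral
sequences and the cocycle reduction of \cite[\S\S2--3 and Appendix
A]{AC-punctured}. No matrices or non-abelian cohomology as in \cite{MS} are needed
either, and $d<n$ requires no extra work. The arithmetic input is Artin--Verdier
duality, which enters the statements themselves, together with the Hasse
principles for Brauer groups and cyclic norms.

Several ingredients are known. Up to sign, $T$ is the extension corresponding to
$y$ under Waterhouse's isomorphism $H^1(U,\Zn)\cong\Ext^1(\mu_n,\GG_m)$ \cite{W},
although we do not use his theorem. The description of $\mu_n$-torsors by line
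bundles is classical \cite[III, \S4]{MilneEC}, and a version with compact support
is sketched for totally imaginary $K$ in \cite[Remark 2.6]{AC-punctured}. Like
\cite{AC-ring,AC-punctured}, we treat cup product with $y$ as a connecting map and
compute it on the dual side. The existence of $t$ is shown as in \cite{MS}. What
we add is the use of a $T$-torsor to evaluate the connecting map.

\subsection*{Notation and conventions}
The notation above stays in force. In addition:
\begin{itemize}
  \item $S$ may be empty, and $\partial U=\coprod_{v\in S}\Spec K_v$;
  \item $K_v$ and $\OO_v$ are completions, and $v\in U$ means a closed point of $U$;
  \item $\Div$ is the multiplicative group of fractional ideals;
  \item $A[n]$ and $A/n$ are the kernel and cokernel of $n$ on an abelian group $A$;
  \item $\mu_n(K_+)$ is the group of totally positive $n$th roots of unity in $K$;
  \item the natural maps $K^\times\to J_K\to J_L$ and $L^\times\to J_L$ are left
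        unnamed;
  \item cohomology is fppf cohomology, written additively. For $\Zn$ and $\GG_m$
        it agrees with \'etale cohomology \cite[III.3.9]{MilneEC}.
\end{itemize}

\section{The cohomology groups of an arithmetic curve}\label{sec:groups}

In this section we describe $H^i_c(U,\mu_n)$ for $i=0,1,2$ and deduce
Theorem~\ref{thm:groups} by duality. We first recall the general facts that we
use, and then explain how elements of $J_K$ and $J_L$ describe torsors.

\subsection*{Compact support and duality}
Let $A$ be an abelian sheaf on the big fppf site of $U$, with an injective
resolution $I^\bullet$. The relative cohomology $H^i(U,\partial U;A)$ is the
cohomology of the cone of $I^\bullet(U)\to I^\bullet(\partial U)$, shifted by $-1$.
The groups $H^i_c(U,A)$ are defined in the same way, except that Tate cochains are
used at the real places \cite[\S2]{DH}. There is thus an exact sequence
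\begin{equation}\label{eq:les}
  \dots\to H^i_c(U,A)\to H^i(U,A)\to\bigoplus_{v\in S}\hat H^i(K_v,A)
  \to H^{i+1}_c(U,A)\to\dots\,,
\end{equation}
where $\hat H$ is Tate cohomology for real $v$ and ordinary cohomology for finite
$v$. It receives a natural map from the analogous sequence for
$H^i(U,\partial U;A)$. Short exact sequences of sheaves give long exact sequences
for $H^*_c$ \cite[Proposition 2.1]{DH}.

Cup product makes $H^*_c(U,\mu_n)$ a graded module over $H^*(U,\Zn)$: a class of
degree $j$ is a morphism $\Zn\to\Zn[j]$ in the derived category of sheaves of
$\Zn$-modules, and it acts through its tensor product with $\mu_n$. Let $\tr$ be
the map $H^3_c(U,\mu_n)\to H^3_c(U,\GG_m)\cong\QQ/\ZZ$. Flat Artin--Verdier
duality \cite[Theorem 1.1]{DH} says that for $0\leq i\leq3$ the pairing
\[
  H^i(U,\Zn)\times H^{3-i}_c(U,\mu_n)\to\QQ/\ZZ\,,\qquad
  \langle w,x\rangle=\tr(w\cupp x)\,,
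\]
is a perfect pairing of finite groups. We also use that
\begin{equation}\label{eq:vanishing}
  H^2_c(U,\GG_m)=0\,,\qquad H^i_c(U,\Zn)=0\quad\text{for }i\geq4\,.
\end{equation}
The first equality follows from \eqref{eq:les}, Hilbert 90 and the injectivity of
$H^2(U,\GG_m)\to\bigoplus_{v\in S}\Br(K_v)$ \cite[II.2.1]{MilneADT}. The second is
part of \'etale Artin--Verdier duality \cite[II.3.1]{MilneADT}; see
\cite[Proposition 2.1(4)]{DH} for the comparison of topologies.

\subsection*{Framed torsors}
A \emph{framed $A$-torsor} is an $A$-torsor $\Pc$ on $U$ together with points
$f_v\in\Pc(K_v)$ for $v\in S$. A \emph{trivialization} of it is a section over $U$
which restricts to each $f_v$. A homomorphism $\psi\colon A\to A'$ gives a framed
$A'$-torsor $\psi_*\Pc$ and an equivariant map $\Pc\to\psi_*\Pc$, which we also
call $\psi$.

If $\psi$ is an epimorphism, a framed torsor under $\ker\psi$ is the same as a
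framed $A$-torsor $\Pc$ with a trivialization $\theta$ of $\psi_*\Pc$. In one
direction we extend the structure group. In the other we take the fibre
$\psi^{-1}(\theta)\subseteq\Pc$, which contains the points $f_v$.

\begin{lem}\label{lem:framed}
The group of isomorphism classes of framed $A$-torsors is $H^1(U,\partial U;A)$,
naturally in $A$. The map from this group to $H^1_c(U,A)$ is bijective for
$A=\mu_n$, and surjective with divisible kernel for $A=\GG_m$.
\end{lem}

\begin{proof}
A relative $1$-cocycle is a cocycle $c\in I^1(U)$ together with a primitive
$f\in I^0(\partial U)$ of its restriction. The primitives of $c$ form an
$A$-torsor inside $I^0$, framed by $f$. Conversely, since $H^1(U,I^0)=0$, every
$A$-torsor embeds equivariantly in $I^0$, uniquely up to translation by $I^0(U)$.
This proves the first statement.

In degrees $i\geq0$, the only difference between $H^i(K_v,A)$ and
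$\hat H^i(K_v,A)$ is that $A(\RR)$ is replaced by $A(\RR)/N_{\CC|\RR}A(\CC)$ at
the real places. Comparing the two long exact sequences, we see that
$H^1(U,\partial U;A)\to H^1_c(U,A)$ is surjective, and that its kernel is a
quotient of $(N_{\CC|\RR}A(\CC))^r$. The group of norms is trivial for $\mu_n$ and
is $\RR_{>0}$ for $\GG_m$.
\end{proof}

Now let $P=\pi_*\GG_m$, where $\pi\colon Y\to U$ is any finite \'etale cover,
possibly disconnected. Put
\[
  J(P)=\bigoplus_{v\in U}P(K_v)/P(\OO_v)\times\prod_{v\in S}P(K_v)\,.
\]
This is $J_K$ if $Y=U$, and $J_L$ if $Y$ is connected with function field $L$.
A $P$-torsor is the sheaf of generators of a line bundle on $Y$, so it has points
over $K$ and over $\OO_v$ for each $v\in U$. Given a framed $P$-torsor $\Pc$,
choose $f_v\in\Pc(\OO_v)$ for $v\in U$. The \emph{divisor} of a point $s\in\Pc(K)$
is
\[
  [s]=(s/f_v)_v\in J(P)\,.
\]
It does not depend on the choices and has the following properties.
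\begin{itemize}
  \item[(D1)] We have $[ts]=t[s]$ for $t\in P(K)$. The point $s$ extends to a
    trivialization, necessarily unique, if and only if $[s]=1$.
  \item[(D2)] We have $[\psi(s)]=\psi([s])$ for every homomorphism $\psi$ between
    two such tori.
  \item[(D3)] Every element of $J(P)$ is the divisor of a pair $(\Pc,s)$, which is
    unique up to isomorphism.
\end{itemize}
The first two are immediate from the definition. For (D3), use $s$ to identify the
line bundle with a fractional ideal, so that $s=1$. The divisor is then
$(I,(\gamma_v)_{v\in S})$ exactly when this ideal is $I^{-1}$ and the framing is
$(\gamma_v^{-1})_{v\in S}$.

In particular $H^1(U,\partial U;\GG_m)=C_S(K)$. We write $\delta$ for the
connecting map $H^1_c(U,\GG_m)\to H^2_c(U,\mu_n)$ of the Kummer sequence, and also
for its composite with $J_K\to C_S(K)\to H^1_c(U,\GG_m)$.

\subsection*{Computing the groups}
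Put
\[
  Z_S=\{(b,\alpha)\in K^\times\times J_K:b\alpha^n=1\}\,,\qquad
  B_S=\{(c^{-n},c):c\in K^\times\}\,.
\]

\begin{lem}\label{lem:groups}
We have $H^1_c(U,\mu_n)\cong Z_S/B_S$, and $\delta$ induces an isomorphism
$C_S(K)/n\cong H^2_c(U,\mu_n)$. The group $H^0_c(U,\mu_n)$ is $\mu_n(K)$ if
$S=\emptyset$, and is isomorphic to $(\RR^\times/n)^r$ otherwise.
\end{lem}

Duality turns this into the first of the three theorems.

\begin{thm}\label{thm:groups}
We have $H^0(U,\Zn)=\Zn$. For $i\geq1$, the group $H^i(U,\Zn)$ is the Pontryagin
dual of the group in the following table.
\[
\begin{array}{c|cccc}
 & i=1 & i=2 & i=3 & i\geq4\\ \hline
U\neq X & C_S(K)/n & C_S(K)[n] & (\RR^\times/n)^r & (\RR^\times/n)^r\\
U=X & \Cl^+(K)/n & Z^1/B^1 & \mu_n(K_+)\oplus(\RR^\times/n)^r & (\RR^\times/n)^r
\end{array}
\]
\end{thm}

\begin{proof}[Proof of Lemma \ref{lem:groups}]
A framed $\mu_n$-torsor is a framed $\GG_m$-torsor $\Li$ with a trivialization of
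$\Li^n$. Choose $s\in\Li(K)$ and put $\alpha=[s]$. By (D1) and (D2), the
trivializations of $\Li^n$ are the points $bs^n$ with $b\in K^\times$ and
$b\alpha^n=1$. Replacing $s$ by $cs$ multiplies $(b,\alpha)$ by $(c^{-n},c)$. So
(D3) and Lemma~\ref{lem:framed} give $H^1_c(U,\mu_n)\cong Z_S/B_S$, where
$(b,\alpha)$ corresponds to the framed torsor
\begin{equation}\label{eq:torsor}
  \{\ell\in\Li:\ell^n=bs^n\}\,.
\end{equation}

By the Kummer sequence and \eqref{eq:vanishing}, $\delta$ identifies
$H^1_c(U,\GG_m)/n$ with $H^2_c(U,\mu_n)$. The former group is $C_S(K)/n$ by
Lemma~\ref{lem:framed}.

Finally, \eqref{eq:les} gives an exact sequence
\[
  0\to\hat H^{-1}(\RR,\mu_n)^r\to H^0_c(U,\mu_n)\to\mu_n(K)
  \to\prod_{v\in S}\mu_n(K_v)\,.
\]
The last map is injective unless $S=\emptyset$. The group
$\hat H^{-1}(\RR,\mu_n)=\mu_n(\CC)/2$ has order $\gcd(2,n)$, as does
$\RR^\times/n$.
\end{proof}

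\begin{proof}[Proof of Theorem \ref{thm:groups}]
The case $i=0$ is clear. Non-archimedean local fields have cohomological dimension
$2$, so for $i\geq4$ we get $H^i(U,\Zn)\cong H^i(\RR,\Zn)^r$ from \eqref{eq:les}
and \eqref{eq:vanishing}. Each factor has order $\gcd(2,n)$. For $1\leq i\leq3$ we
apply duality, and it remains to match Lemma~\ref{lem:groups} with the table. For
$i=3$, note that $\mu_n(K_+)$ is trivial if $r>0$ and equals $\mu_n(K)$ if $r=0$.

If $U\neq X$, then $K^\times\to J_K$ is injective. Hence $(b,\alpha)\mapsto\alpha$
identifies $Z_S/B_S$ with $C_S(K)[n]$.

If $U=X$, let $J_K^+=\Div X\times\RR_{>0}^r\subseteq J_K$. By weak approximation,
every class in $C_S(K)$ or $Z_S/B_S$ has a representative with $\alpha\in J_K^+$,
unique up to the action of $c\in K_+^\times$. Since $\RR_{>0}$ is uniquely
divisible, dropping the real components of such representatives gives isomorphisms
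$C_S(K)/n\cong\Cl^+(K)/n$ and $Z_S/B_S\cong Z^1/B^1$.
\end{proof}

\section{The cup product}\label{sec:cup}

In this section we prove the two cup product formulas. Let $y,z\in H^1(U,\Zn)$ and
$x\in H^1_c(U,\mu_n)$. Graded commutativity and associativity give
\begin{equation}\label{eq:adjoint}
  \langle y\cupp z,x\rangle=-\tr(z\cupp y\cupp x)=\langle z,-y\cupp x\rangle\,,
\end{equation}
so our task is to write $-y\cupp x$ as $\delta$ of an element of $J_K$. Let
$(L,\sigma)$ represent $y$, let $d=[L:K]$, and let $\pi\colon Y\to U$ be the
corresponding cover. We put
\[
  R=\pi_*\GG_m\,,\qquad N=N_{L|K}\,,\qquad m=n/d\,,\qquad
  e=\begin{cases}n^2/2d& n\text{ even},\\ 0& n\text{ odd}.\end{cases}
\]

\subsection*{The group scheme associated to a character}
Let $V_y$ be the locally constant sheaf $(\Zn)^2$ on which $g\in\Gal(\Kb/K)$ acts
by $(i,j)\mapsto(i+y(g)j,j)$. It is a locally split extension of $\Zn$ by $\Zn$,
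and its class is $y$ because $g(0,1)-(0,1)=(y(g),0)$; compare
\cite[\S2]{AC-Massey}. Hence $x\mapsto y\cupp x$ is the connecting map of
\begin{equation}\label{eq:Vy}
  1\to\mu_n\to V_y\otimes\mu_n\to\mu_n\to1\,.
\end{equation}
We define homomorphisms $\varphi\colon\GG_m\times R\to R$ and
$p,\nu\colon\GG_m\times R\to\GG_m$ by
\[
  \varphi(a,u)=a^m\sigma(u)/u\,,\qquad p(a,u)=a\,,\qquad \nu(a,u)=a^eN(u)^m\,,
\]
and we let $T=\ker\varphi$. Note that $N(\varphi(a,u))=a^n$.

\begin{lem}\label{lem:T}
The map $\varphi$ is an epimorphism, and the sequence
\begin{equation}\label{eq:T}
  1\to\mu_n\xrightarrow{\zeta\mapsto(1,\zeta)}T
  \xrightarrow{(p,\nu)}\mu_n\times\GG_m\to1
\end{equation}
is exact. Its connecting map
$H^1_c(U,\mu_n)\oplus H^1_c(U,\GG_m)\to H^2_c(U,\mu_n)$ sends $(x,c)$ to
$y\cupp x+\delta(c)$.
\end{lem}

\begin{proof}
All the groups involved are of multiplicative type and split by $Y$. Taking
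characters is an exact anti-equivalence between such groups and finitely generated
$\Gal(L/K)$-modules \cite[Exp.~VIII, \S3 and Exp.~X, \S1]{SGA3}. Since $K$ has
characteristic zero, we may therefore test exactness on $\Kb$-points, and
homomorphisms between finite groups of this kind are the same as Galois equivariant
homomorphisms on $\Kb$-points. This does not require $n$ to be invertible on $U$.

The embeddings $\sigma^i\colon L\to\Kb$ identify $R(\Kb)=(L\otimes_K\Kb)^\times$
with the group of tuples $(u_i)_{i\in\ZZ/d\ZZ}$ in $\Kb^\times$. We have
$\sigma(u)_i=u_{i+1}$. If $g\in\Gal(\Kb/K)$ restricts to $\sigma^k$, then
$(gu)_i=g(u_{i-k})$ and $y(g)=mk$.

The cyclic system $a^mu_{i+1}/u_i=t_i$ can be solved for $u$ exactly when
$a^n=\prod_it_i$. Thus $\varphi$ is surjective, and $T(\Kb)$ is given by
\[
  a^n=1\,,\qquad u_i=a^{-mi}u_0\,.
\]
So we may use $(u_0,a)\in\Kb^\times\times\mu_n(\Kb)$ as coordinates on $T(\Kb)$.
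In these coordinates,
\[
  g(u_0,a)=\bigl(g(u_0)g(a)^{y(g)},\,g(a)\bigr)\,,\qquad
  \nu=a^{e-m^2d(d-1)/2}\,u_0^n=u_0^n\,.
\]
The last equality holds because the exponent of $a$ is a multiple of $n$: it is
$n\cdot\frac{m-n}{2}$ for odd $n$, and $n\cdot(m-\frac n2)$ for even $n$.

The formula for $\nu$ shows that \eqref{eq:T} is exact, and that its pullback to
$1\times\GG_m$ is the Kummer sequence. Its pullback to $\mu_n\times1$ is given by
$u_0^n=1$, and by the formula for the Galois action this is \eqref{eq:Vy}. The
connecting map is additive and natural, so the lemma follows.
\end{proof}

\subsection*{Evaluating the cup product}
The next lemma holds for every $U$.

\begin{lem}\label{lem:cup}
Let $x\in H^1_c(U,\mu_n)$ be the class of $(b,\alpha)\in Z_S$. Then there are
$t\in L^\times$ and $\beta\in J_L$ such that
\begin{equation}\label{eq:data}
  \alpha^m=t\beta/\sigma(\beta)\,,\qquad N(t)=b^{-1}\,,
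\end{equation}
and for every such pair we have $-y\cupp x=\delta(\alpha^eN(\beta)^m)$.
\end{lem}

We first record what it says in the punctured case. There $K^\times\to J_K$ is
injective, so the second equation of \eqref{eq:data} follows from the first by
taking norms. Together with \eqref{eq:adjoint}, this gives:

\begin{thm}\label{thm:cup}
Let $U\neq X$, let $y,z\in H^1(U,\Zn)$, and let $(L,\sigma)$, of degree $d$,
represent $y$. If the class of $\alpha\in J_K$ lies in $C_S(K)[n]$, then there are
$t\in L^\times$ and $\beta\in J_L$ with $\alpha^{n/d}=t\beta/\sigma(\beta)$. Every
such pair satisfies $N_{L|K}(t)=\alpha^n$ and
\[
  \langle y\cupp z,\alpha\rangle
  =\langle z,\alpha^{n^2/2d}N_{L|K}(\beta)^{n/d}\rangle\,.
\]
\end{thm}

\begin{proof}[Proof of Lemma \ref{lem:cup}]
The element $b^{-1}$ is everywhere a local norm from $L$. Indeed, at $v\in S$ it
is the norm of $\alpha_v^m$, and at $v\in U$ the extension is unramified and the
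valuation of $b$ is divisible by $d$. By Hasse's norm theorem for cyclic
extensions, $b^{-1}=N(t)$ for some $t\in L^\times$. Then $\alpha^m/t\in J_L$ has
norm $1$. Hilbert 90 holds for the permutation module $\Div Y$ and for each
$(L\otimes_KK_v)^\times$, so $\alpha^m/t=\beta/\sigma(\beta)$ for some
$\beta\in J_L$.

Now let $(t,\beta)$ be any solution of \eqref{eq:data}. By (D3) there are a framed
$\GG_m$-torsor $\Li$ and a framed $R$-torsor $\Mi$, with $K$-points $s$ and $s'$
of divisors $\alpha$ and $\beta$. Let $\Pc=\Li\times\Mi$. By (D2) we have
$[\varphi(s,s')]=\alpha^m\sigma(\beta)/\beta=t$. So by (D1), the point
$\theta=t^{-1}\varphi(s,s')$ is a trivialization of $\varphi_*\Pc$, and
\[
  \Tc=\varphi^{-1}(\theta)\subseteq\Pc
\]
is a framed $T$-torsor. We compute its images under $p$ and $\nu$.

Since $N(\varphi(a,u))=a^n$, we have $N_*\varphi_*\Pc=\Li^n$ and
$N(\theta)=N(t)^{-1}s^n=bs^n$. Hence the projection $\Pc\to\Li$ maps $\Tc$ into
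the torsor \eqref{eq:torsor}. It is $p$-equivariant and preserves the framings, so
$p_*\Tc$ has class $x$. Since $\nu$ is defined on all of $\GG_m\times R$, we have
$\nu_*\Tc=\nu_*\Pc$, which by (D2) has class $\nu(\alpha,\beta)=\alpha^eN(\beta)^m$.

Thus the pair $(x,\alpha^eN(\beta)^m)$ comes from $H^1_c(U,T)$, and the connecting
map of \eqref{eq:T} kills it. By Lemma~\ref{lem:T}, this means that
$y\cupp x+\delta(\alpha^eN(\beta)^m)=0$.
\end{proof}

For $U=X$ we only have to remove the archimedean components from
Lemma~\ref{lem:cup}.

\begin{thm}\label{thm:cup2}
Let $y,z\in H^1(X,\Zn)$, and let $(L,\sigma)$, of degree $d$, represent $y$. If
$(b,\bb)\in Z^1$, then there are $t\in L_+^\times$ and a fractional ideal $I$ of
$L$ with $\bb^{n/d}=\divis(t)I/\sigma(I)$ and $N_{L|K}(t)=b^{-1}$. Every such pair
satisfies
\[
  \langle y\cupp z,(b,\bb)\rangle
  =\langle z,\bb^{n^2/2d}N_{L|K}(I)^{n/d}\rangle\,.
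\]
\end{thm}

\begin{proof}
The pair $(b,\bb)$ corresponds to $(b,\alpha)\in Z_S$, where $\alpha\in J_K^+$ has
ideal part $\bb$ and has as real components the positive $n$th roots of $b^{-1}$.
Let $J_L^+\subseteq J_L$ be the subgroup of elements which are positive at the
real places of $L$. It is stable under $\sigma$, contains $J_K^+$, and satisfies
$N(J_L^+)\subseteq J_K^+$.

If $(t,\beta)$ solves \eqref{eq:data}, so does $(t\sigma(f)/f,f\beta)$ for any
$f\in L^\times$. By weak approximation there is therefore a solution with
$\beta\in J_L^+$. Then $t=\alpha^m\sigma(\beta)/\beta$ is totally positive, and we
may take $I$ to be the ideal part of $\beta$.

Conversely, let $(t,I)$ be any pair as in the statement. By Hilbert 90 for
$L\otimes_KK_v$ at the real places $v$, the ideal $I$ extends to an element
$\beta\in J_L$ satisfying \eqref{eq:data}. Since $\alpha$ and $t$ lie in $J_L^+$,
the equation remains true when the real components of $\beta$ are replaced by
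their absolute values. Then $\alpha^eN(\beta)^m$ lies in $J_K^+$, so its class in
$\Cl^+(K)/n$ is that of its ideal part $\bb^eN(I)^m$. Now apply
Lemma~\ref{lem:cup} and \eqref{eq:adjoint}.
\end{proof}

\begin{remark}
Theorems \ref{thm:groups}, \ref{thm:cup} and \ref{thm:cup2} are Theorems 2.5, 3.9
and 3.11 of \cite{AC-punctured}. In the second of these, $\beta$ is an id\`ele of
$L$; one recovers that form by passing to its image in $J_L$. If the complex
components of $\beta$ are omitted, Hilbert 90 supplies them, and their norms are
positive and so do not affect the formula. The norm condition is printed there as
$N(t)=\alpha^{-n}$, but the relation between $\alpha$, $\beta$ and $t$ forces
$N(t)=\alpha^n$, which is also what the proof there uses.

In Theorem~\ref{thm:cup2} we require $t$ to be totally positive, as in the body of
\cite{AC-punctured}. The introduction of that paper omits this condition, but it
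is needed. Take $n=2$, $K=\QQ(\sqrt{15})$, $L=K(\sqrt5)$ and $(b,\bb)=(1,1)$, and
let $f\in L^\times$ be negative at exactly one real place. Then $t=\sigma(f)/f$
and $I=\divis(f)$ satisfy both equations. But $N(f)$ has mixed signs and no unit
of $K$ does, so $N(I)$ is non-trivial in $\Cl^+(K)\cong(\ZZ/2\ZZ)^2$.
\end{remark}

We end with the products of total degree $i\geq3$. If $S\neq\emptyset$, the
restriction $H^i(U,\Zn)\to H^i(\RR,\Zn)^r$ is surjective by \eqref{eq:les} and
\eqref{eq:vanishing}, and hence bijective by Theorem~\ref{thm:groups}. As observed
in \cite{AC-punctured}, these products can therefore be computed after restriction
to the real places. If $S=\emptyset$, the only remaining product is
$H^1\times H^2\to H^3$. It is not part of the three theorems above, and is
computed in \cite{AC-ring}.

\end{document}
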